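\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sep}{\operatorname{sep}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Tight Bi-Criteria Bounds for Greedy $k$-Means++\\ and Greedy $k$-Median}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greedy $k$-means++, the default seeding method of scikit-learn, draws $\ell$ candidates at each step and keeps the one that lowers the cost the most. Ordinary $k$-means++ ($\ell=1$) comes within a constant factor of the optimal $k$-clustering once it has chosen $O(k)$ centers. It was not known how many centers the greedy version needs for the same guarantee.

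We show that the answer is $\Theta(k\log\log\ell)$ for every $\ell\le k^{O(1)}$. With $O(k\log\log\ell)$ centers, the expected cost is $O(\OPT)$ for all $k$ and $\ell$, in every metric space, for both $k$-median and $k$-means. Earlier results give $O(k\log(\ell\log k))$ centers. With a small constant times $k\log\log\ell$ centers, the cost can still be $\ell^{0.9}\OPT$, even for Euclidean $k$-means. In particular, no constant factor of oversampling gives a constant approximation for the value of $\ell$ used by scikit-learn.

The analysis also applies to the classical greedy algorithm, in which all $n$ input points are candidates. It needs $\Theta(k\log\log n)$ centers in the worst case, improving the standard bound of $O(k\log n)$. As a consequence, the greedy ``add'' heuristic for metric facility location with uniform opening costs has approximation ratio $\Theta(\log\log n)$.
\end{abstract}

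\tableofcontents

\section{Introduction}

An instance of $k$-clustering consists of a multiset $X$ of $n$ points in a metric space and an integer $k$. For a fixed exponent $q\ge1$, a set $C$ of centers has cost $\sum_{x\in X}d(x,C)^q$, and $\OPT$ is the least cost achievable with $k$ centers. The exponent $q=1$ gives $k$-median, and $q=2$ gives $k$-means.

The $k$-means++ algorithm of Arthur and Vassilvitskii~\cite{AV07} adds centers one at a time, sampling each with probability proportional to its current cost. The same paper proposes a greedy version, which samples $\ell$ candidates in this way and keeps the best one, and asks what can be proved about it. This is the version implemented in scikit-learn, with $\ell=\lfloor2+\ln k\rfloor$ (see~\cite{GORT23}). If every input point is a candidate, we get the much older \emph{forward greedy} algorithm~\cite{KH63,CFN77}, which is also the initialization of the PAM algorithm for $k$-medoids~\cite{KR90}.

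With exactly $k$ centers, these algorithms are well understood. Ordinary $k$-means++ has approximation ratio $\Theta(\log k)$~\cite{AV07}. For greedy $k$-means++, Bhattacharya, Eube, R\"oglin, and Schmidt~\cite{BERS20} proved a lower bound of $\Omega(\ell\log k)$. Grunau, \"Oz\"udo\u{g}ru, Rozho\v{n}, and T\v{e}tek~\cite{GORT23} then proved an upper bound of $O(\ell^3\log^3k)$, and showed that it is tight up to a factor $O(\log^2(\ell\log k))$ for $\ell\le k^{0.1}$. Forward greedy can be off by a factor polynomial in $n$~\cite{CKY06}.

In the \emph{bi-criteria} setting, the algorithm may choose more than $k$ centers but is still compared with $\OPT$. A central fact about ordinary $k$-means++ is that $O(k)$ centers give a constant-factor approximation~\cite{ADK09,Wei16,MRS20}. This is why the algorithm can be used to shrink an instance before a more expensive method is applied. Kaplan and Naori~\cite{KN26} recently sharpened these guarantees, and determined them exactly for metric $k$-median.

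For the greedy algorithms, the corresponding question has remained open. The available tool is a contraction argument in the style of set cover: every $O(k)$ steps halve the cost, until it is $O(\OPT)$. Hsu and Telgarsky~\cite{HT16} analyze greedy clustering in this way; see also Young~\cite{You00}. The number of steps is then $k$ times the logarithm of the initial approximation ratio. This gives $O(k\log n)$ centers for forward greedy. Starting from the bound of~\cite{GORT23}, it gives $O(k\log(\ell\log k))$ centers for greedy $k$-means++. We know of no better upper bound for either algorithm, and of no lower bound that rules out $O(k)$ centers.

\subsection{Our Results}

We determine the number of centers that both algorithms need, up to constant factors. Table~\ref{tab:results} summarizes the bounds. The upper bounds hold in every metric space and for every fixed $q\ge1$. The lower bounds hold for Euclidean $k$-means, and in general metrics for every $q\ge1$.

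Greedy $k$-means++ has expected cost $O(\OPT)$ after $O(k\log\log\ell)$ centers (Theorem~\ref{thm:upper}). Conversely, for some constant $c>0$, its cost after $ck\log\log\min\{k,\ell\}$ centers can be $\ell^{0.9}\OPT$ with probability $0.9$ (Theorem~\ref{thm:lower}). The two bounds match whenever $\ell\le k^{O(1)}$. For the choice of $\ell$ in scikit-learn, the number of centers is $\Theta(k\log\log\log k)$.

We also show that $k+\Delta$ centers, for $1\le\Delta\le k$, give an $O(\ell^2k^2/\Delta^2)$-approximation under \emph{any} rule for choosing among the candidates (Theorem~\ref{thm:warm}). The ratio of greedy $k$-means++ therefore has a threshold. For $\ell\le k^{O(1)}$, it is $\ell^{\Theta(1)}$ all the way from $2k$ centers to $ck\log\log\ell$ centers, and it is $O(1)$ after a constant factor more.

For forward greedy, $O(k\log\log n)$ centers suffice (Theorem~\ref{thm:forward}), and there are instances with $n\le k^2$ that need this many (Theorem~\ref{thm:forward-lower}). It follows that the add heuristic for metric facility location with uniform opening costs has ratio $\Theta(\log\log n)$ (Corollary~\ref{cor:ufl}).

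\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
Algorithm & From earlier results & Our upper bound & Our lower bound\\
\hline
Greedy $k$-means++ & $O(k\log(\ell\log k))$ & $O(k\log\log\ell)$ & $\Omega(k\log\log\min\{k,\ell\})$\\
\quad with $\ell=\Theta(\log k)$ & $O(k\log\log k)$ & $O(k\log\log\log k)$ & $\Omega(k\log\log\log k)$\\
Forward greedy & $O(k\log n)$ & $O(k\log\log n)$ & $\Omega(k\log\log n)$, with $n\le k^2$\\
\hline
\end{tabular}
\caption{The number of centers needed for a constant-factor approximation.}
\label{tab:results}
\end{table}

\subsection{Overview of the Analysis}

\paragraph{Balancing.}
We build on the balancing method of Kaplan and Naori~\cite{KN26}, which originates in work of Kaplan, Naori, and Raz on online facility location~\cite{KNR23}. The cost of a point is viewed as its sampling \emph{mass}. For the analysis, the mass is divided into a balanced part and an imbalanced part. Only a center from the balanced part counts as progress on a cluster. In exchange, the imbalanced part must be small enough to pay for the steps that it wastes.

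Our first use of balancing gives the $O(\ell^2k^2/\Delta^2)$ bound. The new difficulty is that a selection rule can wait for a rare, poor candidate from a cluster. We spend half of the extra centers on ignoring such choices, and use the other half to amortize the remaining wasted steps.

\paragraph{Doubly exponential progress.}
The main task is to remove a factor of $\ell^2$ using $O(k\log\log\ell)$ steps rather than $O(k\log\ell)$. Consider a cluster whose nearest center is at distance $R$, and suppose that every other cluster is at distance at least $ER$. We call $E$ its \emph{depth}. Greedy prefers an off-center point of this cluster only if that point helps other clusters. Those clusters are far away, so all centers of this kind together can lower their cost by only an $O(1/E)$ fraction. Hence a typical step near the cluster lands very close to its middle, and raises its depth from $E$ to $E^{1+\Omega(1)}$. Each cluster can undergo only $O(\log\log\ell)$ such steps in the relevant range of costs.

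This argument applies to clusters, and tight groups of clusters, that are isolated at their current scale. Our second use of balancing declares all other mass imbalanced. Unlike in~\cite{KN26}, this mass may be far larger than $\OPT$. However, $k$ points in a metric space can be crowded at only $O(k)$ combinations of location and scale. It follows that the imbalanced mass pays for only $O(k)$ steps over the entire run.

\paragraph{The lower bound.}
The construction realizes the growth of depth described above. Each cluster has a heavy point and a sequence of light decoys that approach it doubly exponentially fast. Distant points make the next decoy slightly better than the heavy point. These distant points need optimal centers of their own, so we arrange for many clusters to share them.

\subsection{Additional Related Work}

Reddy~\cite{Red26} determined the exact ratio of ordinary $k$-means++ with $k$ centers. Chen et al.~\cite{CIM25} showed that the greedy version outperforms the ordinary one on a class of well-separated instances. With exactly $k$ centers and an arbitrary selection rule, the ratio can be $\Omega(k^{1-1/\ell})$~\cite{GORT23}. Theorem~\ref{thm:warm} shows that doubling the number of centers removes this dependence on $k$.

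Several of our tools come from earlier work. Sampling from the core of a cluster is the basis of~\cite{ADK09}, and charging wasted steps goes back to~\cite{AV07,Das13}. From~\cite{GORT23} we take two observations: a candidate gains a constant fraction of the cost of its neighborhood, and it is chosen when it is the only candidate above a threshold. The count of crowded scales is the one behind compressed net-trees~\cite{HM06}, with nets obtained by farthest-first traversal~\cite{Gon85}. Light points that lure greedy away from a cluster appear in the lower bounds of~\cite{BERS20,GORT23}.

\section{Preliminaries}

The exponent $q\ge1$ is fixed, and all hidden constants depend only on $q$. In upper bounds, $\log\log x$ stands for $\max\{1,\log\log x\}$.

For the current set $C$ of centers, let $D(x)=d(x,C)$. The \emph{mass} of $x$ is $D(x)^q$, and $\cost(Y)$ is the total mass of $Y\subseteq X$. We write $T=\cost(X)$. The \emph{gain} of $z$ is the decrease in $T$ caused by adding $z$ to $C$:
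\[
\gain(z)=\sum_{x\in X}\max\{0,\;D(x)^q-d(x,z)^q\}.
\]
Masses and gains never increase when centers are added.

\emph{Greedy $k$-means++} takes its first center from $\ell$ independent uniform points of $X$, by any rule. This includes a uniform choice and the best of the $\ell$ points. In each later \emph{step}, it draws $\ell$ independent candidates, each equal to $x$ with probability $D(x)^q/T$, and adds a candidate of largest gain. \emph{Forward greedy} starts with the best single center in $X$, and in each step adds a point of $X$ of largest gain. Ties are broken arbitrarily, and both algorithms stop if $T=0$.

Fix an optimal set $C^*$ of at most $k$ centers. Assign each point $x$ to a nearest center $c^*(x)\in C^*$, at distance $d_x^*$, and discard centers that receive no point. The points assigned to one center form a \emph{cluster} $P$, whose optimal cost is $\phi(P)=\sum_{x\in P}(d_x^*)^q$.

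The \emph{radius} of a nonempty set $Y\subseteq X$ about a point $c$ is $\sigma=\bigl(\sum_{x\in Y}d(x,c)^q/|Y|\bigr)^{1/q}$. Its \emph{core} is $Y^\circ=\{x\in Y:d(x,c)\le2\sigma\}$. For a cluster $P$, we take $c$ to be its optimal center and write $\sigma_P$ for the radius and $R_P=d(c,C)$. Thus $\phi(P)=|P|\sigma_P^q$.

\begin{lemma}\label{lem:core}
Let $Y$ have radius $\sigma$ about $c$, and let $R=d(c,C)$. Then
\begin{equation}\label{eq:minkowski}
|Y|\max\{0,R-\sigma\}^q\le\cost(Y)\le|Y|(R+\sigma)^q.
\end{equation}
There is a constant $a=a(q)\ge1$ such that, whenever $R\ge8\sigma$,
\[
\cost(Y)\le a|Y|R^q,\qquad \cost(Y^\circ)\ge|Y|R^q/a,\qquad \gain(z)\ge|Y|R^q/a\quad\text{for all }z\in Y^\circ.
\]
\end{lemma}

\begin{proof}
We have $|D(x)-R|\le d(x,c)$, so~\eqref{eq:minkowski} is Minkowski's inequality. Let $R\ge8\sigma$. Then $\cost(Y)\le|Y|(9R/8)^q$. By Markov's inequality, $|Y^\circ|\ge|Y|/2$, and every $x\in Y^\circ$ has $D(x)\ge3R/4$. Finally, by~\eqref{eq:minkowski}, adding $z\in Y^\circ$ lowers the cost of $Y$ from at least $|Y|(7R/8)^q$ to at most $|Y|(3R/8)^q$.
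\end{proof}

\section{Balancing the Sampling Mass}\label{sec:warm}

We begin with a bound that does not use the greedy rule. It provides the starting point for Section~\ref{sec:analysis}.

\begin{theorem}\label{thm:warm}
Let $1\le\Delta\le k$, and let each center be selected from its $\ell$ candidates by an arbitrary rule. The expected cost of the first $k+\Delta$ centers is $O(\ell^2k^2/\Delta^2)\OPT$.
\end{theorem}

\paragraph{Hits and misses.}
The first center \emph{settles} the cluster that contains it. If $P$ is unsettled and $R_P\ge8\sigma_P$, its \emph{balanced} points are those with $d_x^*\le R_P/4$. Every other point of $P$ has $D(x)\le R_P+d_x^*\le5d_x^*$. If $R_P<8\sigma_P$, then $P$ has no balanced points, and $\cost(P)\le9^q\phi(P)$ by~\eqref{eq:minkowski}. In both cases, the mass of $P$ that is not balanced is at most $9^q\phi(P)$.

A step is a \emph{hit} if the selected center is a balanced point of an unsettled cluster, and a \emph{miss} otherwise. Let $\alpha=48a(5/4)^q\ell k/\Delta$ and $b=\lfloor\Delta/2\rfloor$. A hit at $z\in P$ is \emph{wild} if $(d_z^*)^q>\alpha\sigma_P^q$. The first $b$ wild hits are \emph{waived} and settle nothing. Every other hit settles its cluster.

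Let $z_P$ be the center that settled $P$, and define
\[
A=9^q\OPT+\sum_{P\text{ settled}}|P|(d_{z_P}^*+\sigma_P)^q.
\]
The quantity $A$ never decreases. By~\eqref{eq:minkowski}, it bounds the total mass of the points whose selection would be a miss.

\begin{lemma}\label{lem:proxy}
After $k+\Delta$ centers, $\E[A]=O(\ell k/\Delta)\OPT$.
\end{lemma}

\begin{proof}
We use $\sum_{z\in P}(d_z^*+\sigma_P)^q\le2^q\phi(P)$. A given point is the first center with probability at most $\ell/n$, so the first center adds at most $2^q\ell\OPT$ to $A$ in expectation. Hits that are not wild add $O(\alpha)\OPT$ in total.

It remains to consider wild hits. By Lemma~\ref{lem:core}, a balanced point of $P$ has mass at most
\begin{equation}\label{eq:cap}
(5R_P/4)^q\le a(5/4)^q\cost(P)/|P|.
\end{equation}
At most $|P|/\alpha$ points of $P$ can give a wild hit. Hence, in every state, the next step is a wild hit with probability at most $p=\ell a(5/4)^q/\alpha=\Delta/(48k)$. There are fewer than $2k$ steps. If $b\ge1$, then $b\ge\Delta/3$, and the probability of at least $b$ wild hits is at most $\binom{2k}{b}p^b\le(2ekp/b)^b\le2^{-b}$. The bound $2^{-b}$ is trivial if $b=0$.

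By~\eqref{eq:cap}, in every state the expected increase of $A$ in one step is at most
\[
\ell\sum_P\frac{a(5/4)^q\cost(P)}{T}\,2^q\phi(P)=O(\ell)\OPT.
\]
A wild hit increases $A$ only if $b$ wild hits have already occurred. Wild hits therefore add at most $2k\cdot2^{-b}\cdot O(\ell)\OPT=O(\ell k/\Delta)\OPT$ in expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:warm}]
Let $m$ be the number of misses so far. A step is a miss with probability at most $\ell A/T$, and $T$ does not increase. Thus one step increases $mT$ by at most $\ell A$ in expectation, and at the end $\E[mT]\le2k\ell\,\E[A]$.

Of the $k+\Delta-1$ steps, at most $k-1$ settle a cluster and at most $b$ are waived. So at the end either $T=0$ or $m\ge\Delta/2$. It follows that $\E[T]\le(4k\ell/\Delta)\E[A]$, and Lemma~\ref{lem:proxy} completes the proof.
\end{proof}

\section{Analysis of the Greedy Process}\label{sec:analysis}

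This section proves our two main upper bounds.

\begin{theorem}\label{thm:upper}
For all $k$ and $\ell$, greedy $k$-means++ has expected cost $O(\OPT)$ after $O(k\log\log\ell)$ centers.
\end{theorem}

\begin{theorem}\label{thm:forward}
For all $k$, forward greedy has cost $O(\OPT)$ after $O(k\log\log n)$ centers.
\end{theorem}

The first theorem rests on the following lemma.

\begin{lemma}\label{lem:main}
Start greedy $k$-means++ from any nonempty set of centers, of cost $T_0$. After $O(k\log\log\ell)$ steps, the expected cost is $O(\OPT+T_0/\ell^2)$.
\end{lemma}

We derive the theorem from the lemma first.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Theorem~\ref{thm:warm}, the cost $T_0$ of the first $2k$ centers satisfies $\E[T_0]=O(\ell^2)\OPT$. Condition on these centers, apply Lemma~\ref{lem:main}, and take expectations.
\end{proof}

Sections~\ref{sec:stages}--\ref{sec:useful} are deterministic and apply to both algorithms. Section~\ref{sec:finish} uses them to prove Lemma~\ref{lem:main} and Theorem~\ref{thm:forward}.

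\subsection{Stages}\label{sec:stages}

Fix $\eta\in[0,1]$, a positive number $\lambda_0\ge\OPT/k$, and an integer $I\ge1$. Let $h(\lambda)$ be the current total mass of the points with gain at least $\lambda$. A state is \emph{$\lambda$-light} if $h(\lambda)\le\eta k\lambda$. This property is preserved when $\lambda$ is increased or a center is added.

We follow a run from a $2^I\lambda_0$-light state until it becomes $\lambda_0$-light. For $\lambda\in\{\lambda_0,2\lambda_0,\ldots,2^{I-1}\lambda_0\}$, \emph{stage $\lambda$} consists of the steps taken from states that are $2\lambda$-light but not $\lambda$-light. The stages are intervals of steps, and they occur in decreasing order of $\lambda$. Empty stages are ignored.

\begin{lemma}\label{lem:light}
In a $\lambda$-light state with $\lambda\ge\lambda_0$, we have $T=O(k\lambda)$.
\end{lemma}

\begin{proof}
Consider a cluster $P$. If $R_P<8\sigma_P$, then $\cost(P)\le9^q\phi(P)$. Otherwise we apply Lemma~\ref{lem:core}. If $|P|R_P^q<a\lambda$, then $\cost(P)\le a^2\lambda$. If not, all points of $P^\circ$ have gain at least $\lambda$, and $\cost(P)\le a^2\cost(P^\circ)$. Summing gives $T\le9^q\OPT+a^2k\lambda+a^2h(\lambda)=O(k\lambda)$.
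\end{proof}

\subsection{Balancing a Stage}

A \emph{group} is a nonempty set $G\subseteq C^*$. Let $\sep(G)=d(G,C^*\setminus G)$, with $\sep(C^*)=\infty$. Let $X_G$ be the union of the clusters of $G$, let $W_G=|X_G|$, and let $\phi(G)$ be the optimal cost of these clusters. Fix any $c_G\in G$, and let $\sigma_G$ and $X_G^\circ$ be the radius and the core of $X_G$ about $c_G$. By Minkowski's inequality,
\begin{equation}\label{eq:radius}
\sigma_G\le\diam(G)+(\phi(G)/W_G)^{1/q}.
\end{equation}

The groups with $\diam(G)<\sep(G)$ form a laminar family, so there are fewer than $2k$ of them. Indeed, suppose that two such groups have $u\in G\cap G'$, $v\in G\setminus G'$, and $v'\in G'\setminus G$. The condition for $G$ gives $d(u,v)<d(u,v')$, and the condition for $G'$ gives the reverse inequality.

Fix a constant $K>\max\{8^{4q},(4a\cdot9^q)^2\}$. Consider stage $\lambda$, and let $R_G=d(c_G,C)$ \emph{at the start of the stage}. A group $G$ is \emph{isolated} if
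\[
R_G>0\qquad\text{and}\qquad K\diam(G)\le R_G\le\sep(G)/K.
\]
Isolated groups belong to the laminar family, and they are pairwise disjoint. To see this, suppose $G'\subsetneq G$ with $G$ isolated. Then $\sep(G')\le\diam(G)\le R_G/K$, whereas $R_{G'}\ge R_G-\diam(G)\ge R_G/2$. So $G'$ is not isolated.

An isolated group is a \emph{host} if, in addition,
\[
K\sigma_G\le R_G\qquad\text{and}\qquad W_GR_G^q\le2a\lambda.
\]
Its \emph{depth} is $E_G=\sep(G)/R_G\ge K$. Its \emph{balanced} points are the input points within distance $R_G$ of $c_G$. A point that is not a balanced point of any host is \emph{imbalanced}. These definitions stay fixed during the stage. Let $F_\lambda$ be the total mass of the imbalanced points at the start of the stage.

\begin{lemma}\label{lem:imbalanced}
In every run, $\sum_\lambda F_\lambda/\lambda=O(k(1+\eta I))$.
\end{lemma}

\begin{proof}
Put $L=8K$. We first count crowded scales. Order $C^*$ by farthest-first traversal. The insertion radius of a center is its distance to the earlier ones, and is infinite for the first center. For $i\in\mathbb Z$, let $\varepsilon_i=2^i/(8L)$, and let $N_i$ be the set of centers with insertion radius greater than $\varepsilon_i$. Then $N_{i+1}\subseteq N_i$, the points of $N_i$ are more than $\varepsilon_i$ apart, and every optimal center is within $\varepsilon_i$ of $N_i$.

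Call $(i,p)$ \emph{crowded} if $p\in N_i$ and another point of $N_i$ is within $2L2^i$ of $p$. Let $u=\lceil\log_2(32L^2)\rceil$, so that the points of $N_{i+u}$ are more than $4L2^i$ apart. If $(i,p)$ is crowded and $p\in N_{i+u}$, then a point of $N_i\setminus N_{i+u}$ is within $2L2^i$ of $p$. No point is this close to two points of $N_{i+u}$. Hence there are at most $2|N_i\setminus N_{i+u}|$ crowded pairs at scale $i$, and at most $2uk=O(k)$ in total.

Now fix a stage $\lambda$, and measure all masses and gains at its start. Let $x$ be an imbalanced point with $D(x)>0$, and let $c=c^*(x)$. There are three cases.

\medskip\noindent\emph{Case 1: $D(x)\le Ld_x^*$.} The total mass of these points is at most $L^q\OPT$.

\medskip\noindent\emph{Case 2: $D(x)>Ld_x^*$, and no $c'\in C^*$ has $D(x)/L<d(c,c')\le LD(x)$.} Let $G$ consist of the optimal centers within $D(x)/L$ of $c$. Then $d(x,c_G)\le2D(x)/L$, so $D(x)/2\le R_G\le2D(x)$ and $d(x,c_G)\le R_G$. Moreover,
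\[
\diam(G)\le2D(x)/L\le R_G/(2K),\qquad \sep(G)\ge(L-1)D(x)\ge KR_G.
\]
Thus $G$ is isolated. It is not a host, because $x$ is imbalanced.

If $K\sigma_G>R_G$, then~\eqref{eq:radius} gives $(\phi(G)/W_G)^{1/q}\ge R_G/(2K)\ge\diam(G)$. By~\eqref{eq:minkowski} and~\eqref{eq:radius}, $\cost(X_G)\le(2K+2)^q\phi(G)$. Otherwise $W_GR_G^q>2a\lambda$. By Lemma~\ref{lem:core}, all points of $X_G^\circ$ then have gain at least $2\lambda$, and $\cost(X_G)\le a^2\cost(X_G^\circ)$. Since isolated groups are disjoint, the total mass in this case is $O(\OPT+h(2\lambda))$.

\medskip\noindent\emph{Case 3: $D(x)>Ld_x^*$, and some $c'\in C^*$ has $D(x)/L<d(c,c')\le LD(x)$.} Let $2^{i-1}<D(x)\le2^i$, and choose $p,p'\in N_i$ within $\varepsilon_i$ of $c,c'$, respectively. Since $4\varepsilon_i<d(c,c')\le L2^i$, we have $0<d(p,p')\le2L2^i$. So $(i,p)$ is crowded, and we assign $x$ to this pair.

Let $B_{i,p}$ be the set of input points within $2^i/16$ of $p$, and let $w_{i,p}=|B_{i,p}|2^{iq}$. These do not depend on the stage. We have $x\in B_{i,p}$, so the mass assigned to $(i,p)$ in this stage is at most $w_{i,p}$. Every $y\in B_{i,p}$ satisfies $d(x,y)\le2^i/8$ and $D(y)\ge3\cdot2^i/8$. Hence $\gain(x)=\Omega(w_{i,p})$. Therefore either $x$ is counted in $h(2\lambda)$, or $w_{i,p}=O(\lambda)$.

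\medskip
The state is $2\lambda$-light, so the three cases give
\[
\frac{F_\lambda}{\lambda}=O\Bigl(\frac{\OPT}{\lambda}+\eta k\Bigr)+\sum_{\substack{(i,p)\text{ crowded}\\ w_{i,p}=O(\lambda)}}\frac{w_{i,p}}{\lambda}.
\]
We now sum over the stages. The terms $\OPT/\lambda$ add up to at most $2k$. Each crowded pair contributes a geometric series with sum $O(1)$, and there are $O(k)$ such pairs.
\end{proof}

\subsection{Useful Steps}\label{sec:useful}

Fix a stage $\lambda$ and a host $G$. Every input point within $3R_G$ of $c_G$ belongs to $X_G$, because the optimal centers outside $G$ are at distance at least $KR_G$ from $c_G$. A balanced point $x$ of $G$ has $D(x)\le2R_G$. Hence a new center $z$ can lower the mass of $x$ only if
\begin{equation}\label{eq:near}
d(z,c_G)\le3R_G,
\end{equation}
and then $z\in X_G$. In particular, a step lowers the balanced mass of at most one host.

Define the \emph{target radius} of $G$ by
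\[
\rho_G=\max\bigl\{\sigma_G,\;R_GE_G^{-1/(2q)}\bigr\}.
\]
The host is \emph{open} if $W_GR_G^q\ge\lambda/(2a)$ and the \emph{current} distance $d(c_G,C)$ exceeds $8\rho_G$.

A host that is not open has current cost less than $\lambda/2$. If the first condition fails, this follows from Lemma~\ref{lem:core}. If the second fails, we use $\rho_G^q\le R_G^q/\sqrt K$ and~\eqref{eq:minkowski} to get
\[
\cost(X_G)\le W_G(9\rho_G)^q\le9^q\cdot2a\lambda/\sqrt K<\lambda/2.
\]

A step of stage $\lambda$ that adds $z$ is \emph{useful} if it has at least one of the following types.
\begin{itemize}
\item It is \emph{paid} if it removes at least $\lambda/2$ mass from the imbalanced points.
\item It is \emph{pulled} if~\eqref{eq:near} holds for a host $G$, and the step removes more than $\lambda/(2a\sqrt{E_G})$ mass from points outside $X_G$.
\item It is a \emph{hit} if $d(z,c_G)\le8\rho_G$ for an open host $G$. In this section, the word has only this meaning.
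\end{itemize}

\begin{lemma}\label{lem:count}
Every run has $O(k(1+\eta I+\log I))$ useful steps.
\end{lemma}

\begin{proof}
Stage $\lambda$ has at most $2F_\lambda/\lambda$ paid steps.

\paragraph{Pulled steps.}
Fix a stage and an integer $j\ge0$, and consider the pulled steps whose host has depth in $[2^j,2^{j+1})$. A host of infinite depth has no outside points and gives no pulled steps.

Suppose that such a step adds $z$ and lowers the mass of $y\notin X_G$. Since $z\in X_G$, the point $y$ is not a balanced point of another host, so it is imbalanced. The optimal center of $y$ is outside $G$ and is no farther from $y$ than $c_G$ is. Hence $d(y,c_G)\ge\sep(G)/2$, and
\[
d(y,z)\ge\sep(G)/2-3R_G\ge E_GR_G/4.
\]
Let $D_0(y)$ be the distance from $y$ to the centers at the start of the stage. At that time there was a center within $4R_G$ of $z$. Therefore $D_0(y)\le d(y,z)+4R_G\le(1+16/E_G)d(y,z)$, and the mass of $y$ after the step satisfies
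\[
d(y,z)^q\ge(1-16q2^{-j})D_0(y)^q.
\]
This holds for every step under consideration that lowers the mass of $y$. Masses only decrease, so these steps \emph{together} remove at most $16q2^{-j}D_0(y)^q$ from $y$ while $y$ is outside their host. Summing over $y$, they remove at most $16q2^{-j}F_\lambda$ outside mass in total.

Each of them removes more than $\lambda2^{-(j+1)/2}/(2a)$, so there are $O(2^{-j/2}F_\lambda/\lambda)$ of them. Summing over $j$, the stage has $O(F_\lambda/\lambda)$ pulled steps. By Lemma~\ref{lem:imbalanced}, the run has $O(k(1+\eta I))$ paid or pulled steps.

\paragraph{Hits.}
Fix a group $G$ of the laminar family. After a hit, it is no longer open, so it is hit at most once per stage. If it is hit when $\rho_G=\sigma_G$, then $d(c_G,C)\le8\sigma_G$ from then on, and it is never a host again. Otherwise, its depth $E$ is finite, and its depth in every later stage in which it is a host is at least
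\[
\sep(G)/(8\rho_G)=E^{1+1/(2q)}/8\ge E^{1+1/(4q)}.
\]
The inequality uses $E\ge K\ge8^{4q}$.

Suppose that $G$ is hit in $t\ge2$ stages, with depths $E_1,\ldots,E_t$. In each of these stages, $\lambda/(2a)\le W_GR_G^q\le2a\lambda$. The values of $\lambda$ differ by a factor of at most $2^I$, so $E_t/E_1\le4a^22^I$. On the other hand, $E_t/E_1\ge K^{(1+1/(4q))^{t-1}-1}$. Thus $t=O(1+\log I)$. The family has fewer than $2k$ groups, which completes the proof.
\end{proof}

The next lemma is where the greedy rule enters. It shows that a point of large gain either gives a useful step or loses to an entire core.

\begin{lemma}\label{lem:stray}
Suppose that, during stage $\lambda$, a point $z$ has $\gain(z)\ge\lambda$ and adding it would not be useful. Then there is an open host $G$ with $z\in X_G$ and $\cost(X_G)>\lambda/2$, such that $\gain(z)<\gain(z')$ for every $z'\in X_G^\circ$.
\end{lemma}

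\begin{proof}
The step would not be paid, so it would remove more than $\lambda/2$ from the balanced points of a single host $G$. Hence~\eqref{eq:near} holds, $z\in X_G$, and $\cost(X_G)>\lambda/2$. In particular, $G$ is open.

The step would not be a hit, so the distance from $c_G$ to the centers would still exceed $8\rho_G$. By~\eqref{eq:minkowski}, the new cost of $X_G$ would exceed $W_G(7\rho_G)^q$. The step would not be pulled, so its gain outside $X_G$ is at most
\[
\lambda/(2a\sqrt{E_G})\le W_GR_G^q/\sqrt{E_G}\le W_G\rho_G^q.
\]
Adding $z'\in X_G^\circ$ instead leaves $X_G$ with cost at most $W_G(3\rho_G)^q$. Therefore
\[
\gain(z)<\cost(X_G)-(7^q-1)W_G\rho_G^q\le\cost(X_G)-3^qW_G\rho_G^q\le\gain(z').\qedhere
\]
\end{proof}

\subsection{Completing the Upper Bounds}\label{sec:finish}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We may assume that $T_0>0$ and that $\ell$ exceeds a large constant, since otherwise the claim follows from $T\le T_0$. Set
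\[
\eta=\ell^{-1/2},\qquad\lambda_0=(\OPT+T_0/\ell^2)/k,\qquad I=\lceil3\log_2\ell\rceil.
\]
The initial state is $2^I\lambda_0$-light, because $\eta k2^I\lambda_0\ge T_0$. By Lemma~\ref{lem:light}, the cost is $O(\OPT+T_0/\ell^2)$ once the state is $\lambda_0$-light. By Lemma~\ref{lem:count}, the number of useful steps before then is at most some deterministic $B=O(k\log\log\ell)$. We take $B\ge k$.

\paragraph{The probability of a useful step.}
Fix a state in stage $\lambda$. By Lemma~\ref{lem:light}, $T=O(k\lambda)$, whereas $h(\lambda)>\eta k\lambda$. So each candidate has gain at least $\lambda$ with probability $\Omega(\eta)$. The chosen center therefore has gain less than $\lambda$ with probability at most $e^{-\Omega(\sqrt\ell)}\le1/2$.

Call a point \emph{stray} if it satisfies the hypothesis of Lemma~\ref{lem:stray}, and let $Z_G$ be the set of stray points with host $G$. Suppose that $Z_G$ is nonempty. Let $\theta$ be the least gain in $X_G^\circ$, and let $u$ be the probability that one candidate has gain less than $\theta$.

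The chosen center lies in $Z_G$ only if some candidate lies in $Z_G$ and all the others have gain less than $\theta$. It lies in $X_G^\circ$ whenever some candidate lies in $X_G^\circ$ and all the others have gain less than $\theta$. The latter events are disjoint for the $\ell$ choices of that candidate. Since $G$ is open, Lemma~\ref{lem:core} gives $\cost(Z_G)\le\cost(X_G)\le a^2\cost(X_G^\circ)$. Hence
\[
\Pr[\text{chosen center}\in Z_G]\le\ell\,\frac{\cost(Z_G)}{T}\,u^{\ell-1}\le a^2\Pr[\text{chosen center}\in X_G^\circ].
\]
Choosing a point of $X_G^\circ$ is a hit, and the cores of different hosts are disjoint. Summing over hosts, $\Pr[\text{stray}]\le a^2\Pr[\text{hit}]$. With probability at least $1/2$, the step is useful or stray. So it is useful with probability at least $p=1/(2+2a^2)$.

For small $k$ we need a stronger bound. If $Z_G$ is nonempty, then $\cost(X_G^\circ)\ge\lambda/(2a^2)=\Omega(T/k)$. A point of $Z_G$ is chosen only if no candidate lies in $X_G^\circ$, which has probability $e^{-\Omega(\ell/k)}$. Thus, for $k\le\sqrt\ell$, a step fails to be useful with probability at most $(1+\sqrt\ell)e^{-\Omega(\sqrt\ell)}$.

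\paragraph{The probability of finishing.}
Run $N=\lceil2B/p\rceil$ steps. If the state is still not $\lambda_0$-light, then at most $B$ of these steps were useful. For $k>\sqrt\ell$, comparison with a binomial variable and the Chernoff bound show that this has probability at most $e^{-B/4}\le e^{-\sqrt\ell/4}$. For $k\le\sqrt\ell$, some step was not useful, which has probability at most $N(1+\sqrt\ell)e^{-\Omega(\sqrt\ell)}$. Both bounds are $O(\ell^{-2})$. The cost never exceeds $T_0$, so this event contributes $O(T_0/\ell^2)$ to its expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forward}]
We may assume $k<n$. Consider a step, and let $D_{\max}=\max_xD(x)$. The chosen point $z$ has gain at least $D_{\max}^q$. Since $d(y,z)\ge D(y)-D(z)$, it removes at most $qD_{\max}^{q-1}D(z)$ mass from each point $y$. Hence $D_{\max}\le qnD(z)$.

Unless the cost has already reached zero, two of the first $k+1$ centers lie in the same cluster. They are at distance at most $2\OPT^{1/q}$. Applying the last inequality to the later one shows that the cost of these $k+1$ centers is at most $n(2qn)^q\OPT$. If $\OPT=0$, we are done.

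Otherwise take $\eta=0$ and $\lambda_0=\OPT/k$. A state is now $\lambda$-light exactly when all gains are less than $\lambda$, so the current state is $2^I\lambda_0$-light for some $I=O(\log n)$. Every step of stage $\lambda$ adds a point of largest gain, and this gain is at least $\lambda$. By Lemma~\ref{lem:stray}, every step is useful. By Lemma~\ref{lem:count}, the state is $\lambda_0$-light after $O(k\log\log n)$ steps, and by Lemma~\ref{lem:light} its cost is then $O(\OPT)$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

The following theorems hold for Euclidean $k$-means, and in general metrics for every $q\ge1$. In both, $c>0$ is an absolute constant.

\begin{theorem}\label{thm:lower}
For all sufficiently large $k$ and $\ell$, there is an instance with $\OPT>0$ on which, with probability at least $0.9$, greedy $k$-means++ has cost at least $\ell^{0.9}\OPT$ after $\lfloor ck\log\log\min\{k,\ell\}\rfloor$ centers.
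\end{theorem}

\begin{theorem}\label{thm:forward-lower}
For all sufficiently large $k$, there is an instance with $n\le k^2$ and $\OPT>0$ on which forward greedy has cost at least $\sqrt k\,\OPT$ after $\lfloor ck\log\log n\rfloor$ centers.
\end{theorem}

\subsection{The Construction}

We describe a weighted Euclidean $k$-means instance. An integer weight stands for that many copies of a point. The instance consists of a \emph{base point} $o$ and several copies of one \emph{gadget}. The base point is a unit vector, and the gadgets lie in subspaces orthogonal to it and to each other.

\paragraph{Parameters.}
Fix integers $J,\Lambda\ge1$. Let $r_0=2$, and for $1\le i\le J$ define
\[
n_i=\frac{64}{r_{i-1}},\qquad m_i=Jn_i,\qquad r_i=\frac{r_{i-1}}{64Jm_i}=\frac{r_{i-1}^2}{2^{12}J^2}.
\]
The numbers $n_i$, $m_i$, and $1/r_i$ are integers. Let $M=\prod_im_i$ and $w=8JM\Lambda/r_J$. Solving the recurrence gives
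\begin{equation}\label{eq:size}
M\le1/r_J\le(2^{11}J^2)^{2^J}.
\end{equation}

\paragraph{The gadget.}
An \emph{index} is a tuple $j=(j_1,\ldots,j_J)$ with $1\le j_i\le m_i$, so there are $M$ indices. An \emph{$i$-block} is a set of $m_i$ indices that agree in all coordinates except the $i$th. The vectors $e_j$, $f_{i,\beta}$, and $g_y$ below are orthonormal. There are three kinds of points.
\begin{itemize}
\item For each index $j$, a \emph{heavy point} $e_j$ of weight
\[
w_j=w\Bigl(1+\sum_{i=1}^J\frac{m_i-j_i}{Jm_i}\Bigr)\in[w,2w].
\]
\item For each $i$ and $j$, a \emph{decoy} $p_{i,j}=e_j+\sqrt{r_i}f_{i,\beta}$ of weight $1$, where $\beta$ is the $i$-block of $j$.
\item For each $i$ and each $i$-block $\beta$, a set of $n_i$ \emph{attractors}
\[
y=\sqrt2\,g_y+\sqrt{r_i}f_{i,\beta}+\sum_{j\in\beta}\frac{(j_i-1)r_i}{2}\,e_j,
\]
each of weight $4w/n_i=wr_{i-1}/16$.
\end{itemize}
All weights are integers. The \emph{level} of a decoy or an attractor is its value of $i$. The heavy point $e_j$ and its $J$ decoys form \emph{star} $j$.

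There are $JM$ decoys and $\sum_i(M/m_i)n_i=M$ attractors. Placing centers at the heavy points and the attractors uses $2M$ centers and costs at most $JMr_1\le M$.

\paragraph{Distances.}
For an attractor $y$ of level $i$,
\[
\|y-\sqrt2g_y\|^2\le r_i+m_i(m_ir_i)^2/4=r_i+r_{i-1}/(256J)<0.01.
\]
Regard $o$ as a star with a single point. Squared distances then lie in $[2,2.01]$ between different stars, in $[2.8,3.3]$ between an attractor and a star, and in $[4,4.1]$ between attractors.

These squared distances satisfy the triangle inequality. If no two vertices of a triangle share a star, this follows from the three ranges. Within star $j$, the squared distance from $e_j$ to $p_{i,j}$ is $r_i$, and from $p_{i,j}$ to $p_{i',j}$ it is $r_i+r_{i'}$. Finally, a point $x$ outside the star has $\langle x,f_{i,\beta}\rangle\in\{0,\sqrt{r_i}\}$, so $\|x-p_{i,j}\|^2=\|x-e_j\|^2\pm r_i$. This handles the remaining triangles.

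Consequently, $d(x,x')=\|x-x'\|^{2/q}$ is a metric on the instance for every $q\ge1$, and it gives the same costs and the same runs. It therefore suffices to consider squared Euclidean distances.

Once $o$ is a center, the gadgets do not interact: points $x,z$ of different gadgets satisfy $\|x-z\|^2\ge\|x\|^2+1=\|x-o\|^2$. When served by $o$, a gadget has cost at most $6wM$.

\begin{lemma}\label{lem:gadget}
Start with $o$ as the only center, and repeatedly add a point of largest gain within one gadget. The first $S=(J+1)M$ points added are the decoys and the attractors, and each has gain greater than $wr_J$. Throughout these steps, the gadget has cost at least $Mwr_J$.
\end{lemma}

\begin{proof}
We show that the process runs in $J$ rounds. Round $i$ first adds the decoys of level $i$, taking those of each $i$-block in increasing order of $j_i$. It then adds the attractors of level $i$. Suppose that this has held so far, and that we are in round $i$.

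By the distance ranges, adding an attractor lowers only its own mass. An unchosen attractor of level $i'$ has squared distance between $2$ and $4$ to the centers, so its gain lies in $[wr_{i'-1}/8,\,wr_{i'-1}/4]$.

Next consider the effect of a star point $z$ on an attractor $y$ of level $i'$ and block $\beta$. Define the \emph{saving} $s_y(z)=\|y-o\|^2-\|y-z\|^2=1+2\langle y,z\rangle-\|z\|^2$. It is nonpositive on stars outside $\beta$. For $j\in\beta$,
\[
s_y(e_j)=(j_{i'}-1)r_{i'},\qquad s_y(p_{i',j})=j_{i'}r_{i'},\qquad s_y(p_{i'',j})=(j_{i'}-1)r_{i'}-r_{i''}\quad(i''\ne i').
\]
Since $m_{i'}r_{i'}=r_{i'-1}/(64J)$, decoys of levels below $i'$ have negative saving.

Let $z$ belong to star $j$, and let $\beta$ be the $i$-block of $j$. Suppose that $t-1$ decoys of level $i$ have been added in $\beta$. The gain of $z$ has three parts.
\begin{enumerate}
\item Among the heavy points, $z$ can help only $e_j$. The squared distance from $e_j$ to the centers is $r_{i-1}$ if $j_i\ge t$, and $r_i$ otherwise.
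\item The unchosen attractors of level $i$ and block $\beta$ have total weight $4w$ until all decoys of level $i$ are added. The best saving among the current centers is $(t-1)r_i$. They contribute $4w\max\{0,s_y(z)-(t-1)r_i\}$, which is zero once $t=m_i+1$.
\item Each level $i'>i$ of attractors contributes at most $4wm_{i'}r_{i'}\le wr_i/(16J)$. The decoys contribute at most their total mass, which is at most $3JM\le wr_J/2$. Together these contribute less than $wr_i$.
\end{enumerate}

Suppose that $\beta$ is unfinished, and let $j^*\in\beta$ have $j^*_i=t$. Its next decoy satisfies
\[
\gain(p_{i,j^*})\ge w_{j^*}(r_{i-1}-r_i)+4wr_i\ge w_{j^*}r_{i-1}+2wr_i>wr_{i-1}.
\]
Every other point of star $j^*$ has gain less than $w_{j^*}r_{i-1}+wr_i$. A point of a star $j\in\beta$ with $j_i=t+u$, where $u\ge1$, has gain less than
\[
\Bigl(w_{j^*}-\frac{uw}{Jm_i}\Bigr)r_{i-1}+4w(u+1)r_i+wr_i=w_{j^*}r_{i-1}-(60u-5)wr_i.
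\]
In any block, a star whose decoy of level $i$ is already a center has only points of gain less than $3wr_i<wr_{i-1}$. Attractors have gain at most $wr_{i-1}/4$. So, while some block is unfinished, every point of largest gain is the next decoy of a block.

Once all blocks are finished, star points have gain less than $3wr_i$, and attractors of higher levels have gain at most $wr_i/4$. An unchosen attractor of level $i$ has gain at least $wr_{i-1}/8>3wr_i$. These attractors are therefore added next, which completes the round.

Every added point has gain at least $wr_{J-1}/8>wr_J$. No heavy point is added, so each has mass at least $wr_J$ throughout.
\end{proof}

\subsection{Proofs of the Lower Bounds}

Given a large number $H\le k$, take $J=\lfloor\frac12\log_2\log_2H\rfloor$. By~\eqref{eq:size}, the numbers $M$, $S$, and $1/r_J$ are all $H^{o(1)}$. We use $g=\lfloor(k-1)/(2M)\rfloor\ge(k-1)/(4M)$ gadgets. Then
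\begin{equation}\label{eq:instance}
0<\OPT\le gM\qquad\text{and}\qquad gS/2=\Omega(k\log\log H).
\end{equation}
Here $\OPT>0$ because there are more than $k$ distinct points.

\begin{proof}[Proof of Theorem~\ref{thm:forward-lower}]
Take $H=k$ and $\Lambda=\lceil\sqrt k\rceil$, and give $o$ weight $6gwM$. Then $o$ is the best single center, and $n=O(gwM)=k^{3/2+o(1)}\le k^2$.

Within each gadget, forward greedy follows Lemma~\ref{lem:gadget}. After at most $gS/2$ steps, at least half of the gadgets have received no more than $S$ centers. The cost is then at least $gMwr_J/2\ge\Lambda\OPT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $H=\min\{k,\ell\}$ and $\Lambda=\lceil\ell^{0.9}\rceil$, so that $w=\ell^{0.9+o(1)}$.

We first remove ties. In each state, the gains of two distinct unchosen points are distinct linear functions of the weights. The order of rounds in Lemma~\ref{lem:gadget} was derived from finitely many strict inequalities. We can therefore perturb the weights, identically in all gadgets and by less than $1\%$, so that this order persists and there are no ties within a gadget. We take the new weights to be rational. Scaling them to integers changes neither the run nor the ratio. We give $o$ so much weight that, with probability at least $0.99$, all candidates for the first center are $o$. Condition on this event.

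Lemma~\ref{lem:gadget} now defines a unique sequence $z_1,\ldots,z_S$. A gadget is at \emph{position} $s$ if its centers are exactly $z_1,\ldots,z_{s-1}$. Let $\theta_s$ be the gain of $z_s$ at position $s$. All other points have smaller gain at that position. Since gains never increase, every point has gain less than $\theta_s$ at position $s+1$.

Initially all gadgets are \emph{live}. We divide the run into epochs $s=1,\ldots,S$. During epoch $s$, every live gadget is at position $s$ or $s+1$. The epoch ends when at most $g/(8S)$ live gadgets remain at position $s$, and we then discard those gadgets.

A step of epoch $s$ \emph{fails} if none of its candidates is the point $z_s$ of a live gadget at position $s$. After a failure, we discard the gadget of the chosen center. If the step does not fail, the chosen center has gain at least $\theta_s$. It then either advances a live gadget from position $s$ to $s+1$, or lies in a discarded gadget. So the invariant is maintained.

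An unchosen point $z_s$ has mass at least $0.99r_J$, and the total mass is at most $6.06gwM$. Thus a step fails with probability at most
\[
\exp\Bigl(-\frac{\ell r_J}{50SwM}\Bigr)=\exp\bigl(-\ell^{0.1-o(1)}\bigr)\le\frac1{100S}.
\]
The first $\lfloor gS/2\rfloor$ steps contain at most $g/200$ failures in expectation. With probability at least $0.96$, they contain at most $g/8$.

In that event, at least $3g/4$ gadgets remain live. The last epoch has not ended, since that would require $3gS/4$ steps. By Lemma~\ref{lem:gadget}, the cost is at least $0.99\cdot(3g/4)Mwr_J$. Since $wr_J\ge8\Lambda$ and $\OPT\le1.01gM$, this exceeds $\Lambda\OPT$. The theorem follows from~\eqref{eq:instance}.
\end{proof}

\paragraph{Facility location.}
In metric facility location with uniform opening cost $f$, we choose $C\subseteq X$ to minimize $f|C|+\sum_{x\in X}d(x,C)$. The \emph{add heuristic}~\cite{KH63} runs forward greedy with $q=1$ until no gain exceeds $f$.

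\begin{corollary}\label{cor:ufl}
The worst-case approximation ratio of the add heuristic on instances with at most $n$ points is $\Theta(\log\log n)$.
\end{corollary}

\begin{proof}
Let an optimal solution have $k$ facilities and connection cost $D^*$. At termination, each of these facilities has gain at most $f$, so the connection cost of the heuristic is at most $D^*+kf$. By Theorem~\ref{thm:forward}, the connection cost is $O(D^*)$ after $O(k\log\log n)$ facilities, if the heuristic gets that far. Each later facility lowers it by more than $f$, so the later opening costs total $O(D^*)$. This proves the upper bound.

For the lower bound, use the instance of Theorem~\ref{thm:forward-lower} with $k=\lfloor\sqrt n\rfloor$ and $f=wr_J$. The optimum is at most $(1+2gM)f+gM\le4gMf$. By Lemma~\ref{lem:gadget}, the heuristic opens at least $g(J+1)M$ facilities. The ratio is at least $J/4=\Omega(\log\log n)$.
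\end{proof}

\section{Discussion}\label{sec:discussion}

Greedy selection changes the effect of oversampling, but by much less than the contraction argument suggests. In a metric space, greedy can be drawn away from a cluster repeatedly only if its distance to that cluster shrinks doubly exponentially. Our upper and lower bounds both reflect this fact.

Some quantitative questions remain. Below the threshold, we place the ratio with at least $2k$ centers between $\ell^{0.9}$ and $O(\ell^2)$, and we do not know the correct exponent. Our bounds on the number of centers do not match when $\log\log\ell$ is much larger than $\log\log k$. The same holds for forward greedy when $\log\log n$ is much larger than $\log\log k$. The answer in these ranges may depend on $q$.

We have made no attempt to optimize constants, and those in Theorem~\ref{thm:upper} are large. For ordinary $k$-median++, balancing yields the exact tradeoff between the number of centers and the cost~\cite{KN26}. Can a finer choice of balanced mass give small constants for greedy $k$-means++ as well?

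\end{document}
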